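# Universal anomalous fluctuations in single-file systems without charge inertness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles in a single file cannot overtake one another, so the sequence of their charges is frozen. The equilibrium charge transfer is known to follow the non-Gaussian M-Wright law if the charges do not influence the motion and the particle transfer is Gaussian. We show that the first assumption, charge inertness, can be dropped entirely: translation invariance forces the particle transfer to decouple from the charge pattern at late times. For local deterministic, quantum and reversible stochastic dynamics in product equilibrium states, we remove the second assumption as well. No integrability is required. For automata with a conserved momentum, and for exclusion processes with charge-dependent rates, we also prove that the large fluctuations have a line of first-order dynamical phase transitions. The M-Wright law is obtained, in particular, for a Hamiltonian gas with two unequal masses.

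## I. Introduction

A universality class should be specified by a few structural properties that survive changes of the interactions. In one-dimensional transport, the full counting statistics (FCS) of the transferred charge distinguishes systems whose two-point functions look alike. It is therefore natural to ask which properties of the dynamics determine the FCS.

*Anomalous fluctuations of inert charges.*—Krajnik, Schmidt, Pasquier, Prosen and Ilievski [1], building on an exactly solved automaton [2], identified a class defined by two conditions. Particles do not cross, and their charges are *inert*: the trajectories do not depend on them. Assuming Gaussian particle transfer, they derived the M-Wright law for the charge transfer and found dynamical phase transitions in its large deviations. The same law appears in sine-Gordon theory [3]. Ref. [1] poses the removal of inertness as an open problem.

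Later exact results cover general distributions of inert charges [4], impenetrable quantum gases [5,6] and the folded XXZ chain [7]. For the stochastic XNOR model there is a conjecture with a candidate proof [8]. All of these rest on inertness or on a mapping to a solvable model. Hydrodynamic arguments [9–11] predict the law more widely, notably in two-component fluids [10]. To our knowledge there has been no proof for general charge-dependent interactions.

*Beyond inertness.*—The transferred charge is a sum of charges, and the number of terms is the particle transfer. Without inertness, this number depends on the very charges being summed. We prove that the dependence disappears in the scaling limit, however strong the interactions are. We then derive the M-Wright law directly from the microscopic dynamics for three general classes of systems. Finally, we show that a dynamical phase transition survives as well.

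*Methods and related work.*—Our decoupling argument is related to the averaging proofs of mixing limit theorems [12]. The auxiliary central limit theorem for the particle transfer combines Gordin's martingale decomposition [13], an averaging lemma of the type due to Kurtz [14], and martingale approximation in the spirit of Ref. [15]. Euler-scale projection of two-point functions was proved by Doyon [16], and our ballistic variance is the Drude self-weight [17]. Gaussian currents in particular exclusion processes, including one with particle-dependent rates, are well established [18]. The large-deviation bound uses the entropy method [19].

*Outline.* Section II defines the systems. Section III states the results and gives the main arguments, and Sec. IV applies them to specific models. Appendices A–C contain the remaining proofs.

## II. Setting and background

### A. Charged single-file systems

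Each site $x\in\mathbb Z$ has a state $\eta_x$ in a standard Borel space $\Sigma$. For a continuum system, a site is a unit cell. The state determines a *word*, the ordered list of the charges on the site, with length $n_x$ and sum $c_x$. Charges are bounded real numbers.

Let $J_p(x,t)$ and $J_c(x,t)$ be the net particle and charge transfers across the bond $(x,x+1)$ up to time $t$. We omit $x$ when $x=0$. For $m\ge0$, let $S_x(m)$ be the total charge of the $m$ particles initially nearest to this bond on its left. Let $-S_x(-m)$ be that of the $m$ nearest on its right. The single-file condition and particle conservation read

$$J_c(x,t)=S_x\big(J_p(x,t)\big),\tag{1}$$

$$J_p(x-1,t)-J_p(x,t)=n_x(t)-n_x(0).\tag{2}$$

In place of inertness we assume only the following.

> **(H) Homogeneity.** The joint law of $\eta(0)$, $\eta(t)$ and $J_p(\cdot,t)$ is translation invariant, and $\eta(t)$ has the same law $\mu$ for all $t$.
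>
> **(E) Neutral equilibrium.** The state $\mu$ is ergodic under translations, with density $0<\rho<\infty$. As $a\to\infty$, the interpolated walk $u\mapsto a^{-1/2}S_0(au)$ converges in law to $\gamma B$, where $B$ is two-sided Brownian motion and $\gamma>0$.

Condition (E) is static and allows correlations between charges and positions. By Donsker's theorem it holds for product states with $\langle c_0\rangle=0$, $\langle c_0^2\rangle>0$ and $\langle n_0^2\rangle<\infty$, in which case $\gamma^2=\langle c_0^2\rangle/\rho$. A bias $b$ is included by subtracting $b$ from every charge. The results then describe $J_c-bJ_p$.

### B. Local dynamics

In the following three classes, $\mu$ is a product state as above and $\tau$ denotes translation. The dynamics may depend on the charges arbitrarily.

**(D) Deterministic.** One time step is an invertible, $\mu$-preserving single-file map $\Phi$ that commutes with $\tau$. Both $\Phi$ and $\Phi^{-1}$ have finite range. The current $j=J_p(0,1)$ is local, square integrable and has mean zero.

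**(Q) Quantum.** The set $\Sigma$ is finite and labels an orthonormal basis. The Hamiltonian is a sum of translates of a finite-range term that preserves the concatenated word on its support. It is either time independent, or piecewise constant with period one. The weight of a site state is a product of fugacities, one for each particle, which depend only on its charge. We write $\omega$ for this diagonal state.

**(S) Stochastic.** The set $\Sigma$ is finite and time is continuous. A move replaces the content of $\{x,\dots,x+R\}$ by a content $\zeta$ with the same concatenated word. Its rate $r_x(\eta,\zeta)$ is translation covariant, depends only on this window and obeys detailed balance.

The hydrodynamic length is $\ell=t$ in (D) and (Q), where $t$ is an integer, and $\ell=\sqrt t$ in (S).

In (Q), the configuration of an open chain is measured at times $0$ and $t$, and the ends are then sent to infinity. Since $\omega$ is diagonal, this gives the usual two-measurement FCS. Put $N_>=\sum_{x>0}n_x$. The joint law is determined by $\omega\big(a\,e^{-i\lambda N_>}[e^{i\lambda N_>}a'](t)\big)$ for local diagonal $a,a'$. By the Lieb–Robinson bound [20], these quantities converge regardless of how the ends recede, so (H) holds. Here we set $j=N_>(1)-N_>(0)$.

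Two conditions will guarantee that transport takes place on the scale $\ell$.

- A system in (D) or (Q) has a *momentum* if it conserves $\sum_xq_x$ for a local, square-integrable density $q$ with $d:=\sum_x\langle q_x\,j\rangle^c\ne0$.
- A system in (S) is a *hopping gas* if $n_x\le1$, $\rho<1$, and adjacent occupied and empty sites are exchanged at a rate bounded away from zero.

### C. Full counting statistics

The generating function is $G(\lambda_c,\lambda_p|t)=\langle e^{\lambda_cJ_c+\lambda_pJ_p}\rangle$. For inert, unbiased charges $\pm1$, the dressing formula of Ref. [1] is

$$G(\lambda_c,\lambda_p|t)=\big\langle e^{\lambda_pJ_p}(\cosh\lambda_c)^{|J_p|}\big\rangle.\tag{3}$$

Let $Z,Z'$ be independent standard Gaussians. The M-Wright law with parameter $s$ is the law of $\sqrt{s|Z|}\,Z'$, with density

$$\frac1{\pi s}\int_0^\infty\frac{dy}{\sqrt y}\exp\Big[-\frac{y^2}{2s^2}-\frac{j_c^2}{2y}\Big].$$

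Its generating function is $E_{1/2}(su^2/2^{3/2})$, where $E_{1/2}(y)=e^{y^2}\operatorname{erfc}(-y)$. Throughout, $C$ denotes constants that do not depend on $t$.

## III. Results

### A. Summary

Without inertness, Eq. (3) is false in general (see Sec. IV). Three of its consequences nevertheless survive.

1. Its scaling limit holds under (H) and (E) alone.
2. Typical fluctuations in (D), (Q) and (S) follow the M-Wright law, with a single model-dependent parameter.
3. In hopping gases and in automata with a one-site momentum, large fluctuations undergo a first-order transition at arbitrarily small counting fields.

### B. Asymptotic dressing

**Theorem 1.** *Assume (H) and (E). Let $a_t\to\infty$ be any scale for which $X_t=J_p(t)/a_t$ is tight. Then, for all real $u,v$,*

$$\boxed{\;G\Big(\frac{iu}{\sqrt{a_t}},\frac{iv}{a_t}\Big|t\Big)-\Big\langle e^{ivX_t-\gamma^2u^2|X_t|/2}\Big\rangle\longrightarrow0.\;}\tag{4}$$

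*In particular, $J_c/\sqrt{a_t}$ converges to the M-Wright law with parameter $\gamma^2\sigma$ if and only if $|X_t|\Rightarrow\sigma|Z|$.*

The relation $z_c=2z_p$ between the dynamical exponents [1] thus needs neither inertness, locality nor time reversibility. The idea is that bonds a distance of order $a_t$ apart see nearly the same particle transfer, but independent pieces of the charge pattern. One random variable cannot be correlated with many independent ones.

*Proof.* Put $B_t^x(u)=a_t^{-1/2}S_x(a_tu)$. By tightness, every sequence of times has a subsequence along which $(X_t,B_t^0)\Rightarrow(X,\gamma B)$. We show that $X$ and $B$ are independent.

Let $g$ be bounded and Lipschitz. Let $\Psi$ be a bounded continuous functional of a path on $[-T,T]$ with $\langle\Psi(\gamma B)\rangle=0$. Choose the bonds $x_i=\lfloor3iTa_t/\rho\rfloor$ for $i=1,\dots,K$, and write $N_x=n_1+\dots+n_x$.

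Equation (2), stationarity and the ergodic theorem give

$$\big\langle|J_p(x_i,t)-J_p(0,t)|\big\rangle\le2\big\langle|N_{x_i}-\rho x_i|\big\rangle=o(a_t).\tag{5}$$

Next, $S_x(m)=S_0(m-N_x)-S_0(-N_x)$, and $N_{x_i}/a_t\to3iT$. By (E), the paths $B_t^{x_i}$ on $[-T,T]$ therefore converge jointly to increments of $\gamma B$ over disjoint intervals. These are independent copies of $\gamma B$.

Translation invariance and Eq. (5) yield

$$\big\langle g(X_t)\Psi(B_t^0)\big\rangle=\frac1K\sum_i\Big\langle g\Big(\frac{J_p(x_i,t)}{a_t}\Big)\Psi(B_t^{x_i})\Big\rangle=\Big\langle g(X_t)\,\frac1K\sum_i\Psi(B_t^{x_i})\Big\rangle+o(1).$$

By the Cauchy–Schwarz inequality, $|\langle g(X)\Psi(\gamma B)\rangle|\le\|g\|_\infty\|\Psi\|_\infty/\sqrt K$. Letting $K\to\infty$ proves independence.

Equation (1) says that $J_c/\sqrt{a_t}=B_t^0(X_t)$. This converges, jointly with $X_t$, to $\gamma B(X)$, which proves Eq. (4). At $v=0$, the second term of Eq. (4) is the Laplace transform of $|X_t|$. The continuity theorem gives the equivalence. ∎

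### C. Universal anomalous fluctuations in equilibrium

**Theorem 2.** *In each of the classes (D), (Q) and (S), the limit $\sigma_p^2=\lim_{t\to\infty}\langle J_p^2\rangle/\ell$ exists, and*

$$\boxed{\;\big(\ell^{-1/2}J_p,\ \ell^{-1/4}J_c\big)\Longrightarrow\big(\sigma_pZ,\ \gamma\sqrt{\sigma_p|Z|}\,Z'\big).\;}\tag{6}$$

*One has $\sigma_p>0$ for systems with a momentum and for hopping gases. In (Q) and (S), and in (D) when $n_0$ and $j$ are bounded,*

$$G(u\ell^{-1/4},0|t)\longrightarrow E_{1/2}\big(\gamma^2\sigma_pu^2/2^{3/2}\big)\tag{7}$$

*uniformly on compact sets of complex $u$.*

*Proof.* Appendix A shows that $\sigma_p$ exists and that $J_p/\sqrt\ell\Rightarrow\sigma_pZ$. Theorem 1 then gives Eq. (6). Appendix B proves $G(\lambda,0|t)\le Ce^{C\ell\lambda^4}$ for small real $\lambda$. Uniform integrability and Vitali's theorem give Eq. (7).

For positivity we use Mazur's argument [21]. Conservation of momentum gives $\sum_x\langle q_x\,J_p(t)\rangle^c=td$, where in (Q) we read $J_p(t)$ as $N_>(t)-N_>(0)$. The terms with $|x|>Ct$ vanish in (D) and are exponentially small in (Q). The Cauchy–Schwarz inequality then gives $\langle J_p^2\rangle\ge t/C$. Hopping gases are treated at the end of Appendix C. ∎

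Equation (7) has two consequences when $\sigma_p>0$. First, all rescaled cumulants converge. The sixth cumulant of $J_c$ grows as $\ell^{3/2}$, so its ratio to $\ell$ diverges. Second, by Hurwitz's theorem, the Lee–Yang zeros of $G(\cdot,0|t)$, multiplied by $\ell^{1/4}$, converge locally to the zeros of the right-hand side. The complex zeros of $\operatorname{erfc}$ thus form a universal pattern that closes in on $\lambda_c=0$. The failure of Bryc regularity [22] found in Refs. [1,2] does not depend on inertness.

### D. Dynamical phase transition of first order

Let $F(\lambda_c,\lambda_p)$ be any limit of $\ell^{-1}\log G$ along a sequence of times. Such limits exist near the origin, by convexity and Appendix B. Put $\Delta=\lambda_c^2+|\lambda_p|$.

**Theorem 3.** *Consider a hopping gas, or a system in (D) with bounded $n_0$ and $j$ and a bounded one-site momentum density. For small $\Delta$,*

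$$C^{-1}\Delta^2\le F(\lambda_c,\lambda_p)\le C\Delta^2.\tag{8}$$

*For every small $\lambda_c\ne0$ there is a unique $\Lambda(\lambda_c)=O(\lambda_c^2)$ at which*

$$\boxed{\;\partial_{\lambda_p}F(\lambda_c,\Lambda-0)\le-\lambda_c^2/C,\qquad\partial_{\lambda_p}F(\lambda_c,\Lambda+0)\ge\lambda_c^2/C.\;}\tag{9}$$

*Proof.* The upper bound in Eq. (8) follows from Eqs. (B1) and (B3) and the Cauchy–Schwarz inequality. The lower bound is proved in Appendix C.

By Eqs. (1) and (B2), histories with $|J_p|\le\delta\ell$ contribute at most $Ce^{C\delta\Delta\ell}$ to $G$. Take $\delta=\Delta/C'$ with $C'$ large. By the lower bound, this contribution is an exponentially small fraction of $G$.

Wherever $\partial_{\lambda_p}F$ exists, Chebyshev's exponential inequality shows that $J_p/\ell$ converges to it in the ensemble tilted by $e^{\lambda_cJ_c+\lambda_pJ_p}$. Hence $|\partial_{\lambda_p}F|\ge\lambda_c^2/C'$ at all such points. The derivative is monotone and, by Eq. (8), changes sign at some $\lambda_p=O(\lambda_c^2)$. It must jump there. ∎

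A large charge transfer requires an extensive particle flow, which may run in either direction. The two directions are the competing dynamical phases.

## IV. Representative models

*Exclusion with charge-dependent rates.* Let particles of charge $\pm1$ hop to empty neighbouring sites at rates $r_\pm>0$. As $t\to0$, a transferred particle is positive with probability $r_+/(r_++r_-)$, so Eq. (3) fails for $r_+\ne r_-$. Nevertheless $J_c/t^{1/8}$ has a nondegenerate M-Wright limit, and Theorem 3 applies. The same holds for any positive local hopping rates in detailed balance with $\mu$.

*Lattice gas with charge-dependent collisions.* Give each site four slots $\rightarrow,\leftarrow,\circ_1,\circ_2$. A site state is a set of occupied slots together with a word of that length. It has weight $z^{n}$, so the slots are independently occupied with probability $\nu=2z/(1+2z)$. One time step has three stages, none of which changes the order of the charges.

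1. Exchange the occupations of $\rightarrow$ at $x$ and $\leftarrow$ at $x+1$, for all $x$.
2. Exchange $\rightarrow$ and $\leftarrow$ on each site.
3. On sites holding exactly two particles, of opposite charge, exchange $\{\rightarrow,\leftarrow\}$ with $\{\circ_1,\circ_2\}$.

The density $q=n^\rightarrow-n^\leftarrow$ is conserved and $j=n_0^\rightarrow-n_1^\leftarrow$, so $d=2\nu(1-\nu)$. Theorems 2 and 3 apply.

Each stage is a product of commuting local involutions, and is therefore generated by a local Hamiltonian. Replacing the third by a unitary rotation through an arbitrary charge-dependent angle gives a family in (Q). All its members have a nondegenerate M-Wright limit on the scale $t^{1/4}$.

*Hamiltonian gas with two masses.* Consider relativistic point particles on a line with elastic collisions [23]. Their energies are $\epsilon_\pm(p)=\sqrt{p^2+m_\pm^2}$ with $m_\pm>0$. Take the Poisson Gibbs state at temperature $\Theta$, with equal densities of the two species. All speeds are below one, so the evolution over a unit time has finite range. Initial data that lead to triple collisions form a null set.

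Collisions cannot accumulate. Among finitely many particles, each partial sum $p_1+\dots+p_k$ is monotone and bounded, so the momenta would converge at an accumulation time. Take a maximal run of neighbours that collide infinitely often. It is eventually isolated and its limiting velocities coincide. Its conserved invariant mass then equals the sum of its rest masses. The velocities were therefore already equal, which is a contradiction.

The gas thus belongs to (D). Tilting the state by the total momentum gives $d=\rho\,\langle p\,\epsilon'(p)\rangle=\rho\Theta$. Hence $J_c/t^{1/4}$ has a nondegenerate M-Wright limit for every mass ratio.

*Impenetrable fermions.* The infinite-$U$ Hubbard chain belongs to (Q) and conserves its total particle current, which recovers the limit law of Ref. [5]. Adding spin-dependent hopping or Ising couplings, as in the $t$–$J_z$ model, keeps it in (Q). There $\sigma_p$ may vanish. Theorem 1 still applies on any smaller diverging scale on which $J_p$ is tight.

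## V. Conclusion

The anomalous equilibrium fluctuations of a charged single file follow from the ordering constraint and homogeneity. Inertness makes the dressing formula exact at finite times, but is not needed for its scaling limit. For local dynamics in product states, the M-Wright law holds with no hypothesis on the statistics of the particle transfer.

*Outlook.* Several questions remain open. In correlated Gibbs states, Theorem 1 reduces the M-Wright law to Gaussianity of $J_p$, which we have proved only in product states. Theorem 3 holds for every limit point $F$, but does not show that the limit is unique or compute it. We have not treated the far-from-equilibrium regimes of Ref. [1], where the initial state is inhomogeneous.

## Appendix A: Typical particle fluctuations

### 1. Fourier representation

Let $\mathcal H$ be the Hilbert space of centred observables with norm $\|a\|^2=\langle a^\dagger a\rangle$. In (Q) we keep only operators that conserve the number of each species. On these $\omega$ is a trace, so $\|vaw\|\le\|v\|_\infty\|a\|\,\|w\|_\infty$.

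Let $E_x$ average over all sites to the left of $x$. The operators $D_x=E_x-E_{x+1}$ are mutually orthogonal projections that sum to the identity. With $\mathcal K=D_0\mathcal H$, the map

$$\hat a(k)=\sum_xe^{-ikx}\tau^{-x}D_xa$$

identifies $\mathcal H$ with $L^2([-\pi,\pi],dk/2\pi;\mathcal K)$. The translation $\tau$ becomes multiplication by $e^{-ik}$. The vector $n:=n_0-\rho$ lies in $\mathcal K$.

We say that real observables $a_t$ have the *profile* $g\in L^2(\mathbb R;\mathcal K)$ if $\ell^{-1}\hat a_t(\kappa/\ell)\mathbf 1_{|\kappa|<\pi\ell}\to g(\kappa)$ in $L^2$.

**Lemma 1.** *In this case $\|a_t\|^2/\ell\to\int\|g\|^2d\kappa/2\pi$. For each $\varepsilon>0$ there are sums $Y_t$ of $O(\ell)$ uniformly bounded, centred, real observables on disjoint blocks, none crossing the bond $(0,1)$, with $\limsup\|a_t-Y_t\|^2/\ell\le\varepsilon$. Hence $a_t/\sqrt\ell$ is asymptotically Gaussian.*

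*Proof.* The first claim is Parseval's identity. Let $f$ be continuous with compact support, and let $b\in\mathcal K$ be bounded and local. Then $\sum_xf(x/\ell)\tau^xb$ has the profile $\hat f\,b$, because the transforms converge pointwise and their norms converge. Such profiles span a dense subspace, so a finite combination approximates $a_t$.

Cut $\mathbb Z$ into blocks of length $L$. The terms that meet two blocks have total squared norm $O(\ell/L)$ and can be dropped. Taking the real (Hermitian) part gives $Y_t$, to which the central limit theorem for independent variables applies. ∎

**Lemma 2.** *Let $H(k)=H(0)+kV+O(k^2)$ be self-adjoint, with $V$ bounded and the remainder bounded in operator norm. Let $\Pi$ project onto $\ker H(0)$ and put $A=\Pi V\Pi$. For $\psi=\Pi\psi$ and bounded continuous $\varphi$,*

$$\varphi\big(H(k)/k\big)\psi\to\varphi(A)\psi\qquad(k\to0).$$

*Proof.* For nonreal $z$ put $\xi=(A-z)^{-1}\psi$. The vector $(1-\Pi)V\xi$ lies in the closure of the range of $H(0)$. Choose $\xi'$ with $\|H(0)\xi'+(1-\Pi)V\xi\|\le\varepsilon$. Then

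$$\big(H(k)/k-z\big)(\xi+k\xi')=\psi+O(\varepsilon)+O(k).$$

This proves the claim for resolvents and, by iteration, for their products. The Stone–Weierstrass theorem extends it to $C_0(\mathbb R)$. For bounded $\varphi$, insert a cutoff equal to one on the spectrum of $A$. ∎

### 2. Deterministic and quantum dynamics

Let $\mathcal U$ be the unitary one-step evolution on $\mathcal H$. For $m\ge0$,

$$\|(1-E_{-m})\,\mathcal U^{\pm1}E_0\|\le Ce^{-m}.\tag{A1}$$

In (D) this follows from the finite range. In (Q), an operator $a$ on the sites $x\ge0$ evolves into $W^\dagger a'W$. Here $a'$ is its evolution with the Hamiltonian cut at the bond $(-1,0)$, and $W$ is the interaction-picture evolution of the removed terms. By the Lieb–Robinson bound, $W$ is within $Ce^{-m}$ in operator norm of an operator on $[-m,m]$. The trace property gives Eq. (A1).

Equation (A1) and its adjoint imply $\|D_m\mathcal UD_0\|\le Ce^{-|m|}$. Thus $\mathcal U$ acts as the norm-smooth unitary family $U(k)=\sum_me^{-ikm}\tau^{-m}D_m\mathcal UD_0$. For $\mathcal J_t=\sum_{s<t}\mathcal U^sj$, Eq. (2) becomes

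$$\hat{\mathcal J}_t(k)=\frac{U(k)^t-1}{e^{ik}-1}\,n.$$

Square integrability at $t=1$ forces $U(0)n=n$, so $\|(U(k)-1)n\|\le C|k|$.

Put $H(k)=[U(k)-U(k)^\dagger]/2i$, so that $H(0)n=0$. For $|\phi|\le\pi$ we have $|e^{it\phi}-e^{it\sin\phi}|\le Ct^{1/3}|e^{i\phi}-1|$. The spectral theorem gives

$$\|U(k)^tn-e^{itH(k)}n\|\le Ct^{1/3}|k|.$$

By Lemma 2, $U(\kappa/t)^tn\to e^{i\kappa A}n$. Also $\|\hat{\mathcal J}_t(\kappa/t)\|/t\le C\min(1,|\kappa|^{-1})$. By dominated convergence, $\mathcal J_t$ has the profile $(e^{i\kappa A}-1)n/i\kappa$. Lemma 1 gives a Gaussian limit with

$$\sigma_p^2=\langle n,|A|\,n\rangle.$$

This settles (D).

In (Q) we have $\langle J_p^2\rangle=\|\mathcal J_t\|^2$ and, on finite chains, $\langle e^{i\lambda J_p}\rangle=\omega(e^{-i\lambda N_>}e^{i\lambda(N_>+\mathcal J_t)})$. By Duhamel's formula, replacing $\mathcal J_t$ with $Y_t$ changes the latter by at most $|\lambda|\,\|\mathcal J_t-Y_t\|$. Every block of $Y_t$ commutes with $N_>$, so the result is $\omega(e^{i\lambda Y_t})$. Taking $\lambda=v/\sqrt t$ gives the same Gaussian limit.

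### 3. Stochastic dynamics

A *form* $w$ assigns a number $w_x(\eta,\zeta)$ to each move. Its norm is $\|w\|^2=\frac12\sum_{x,\zeta}\langle r_x|w_x|^2\rangle$. The gradient $\nabla a$ records the change of $a$ in each move. Local functions are a core for the generator $\mathcal L$ [24], so $\mathcal L=-\nabla^\dagger\nabla$ for the closure of $\nabla$.

Let $\mathcal K'$ consist of the forms with $w_x=0$ for $x<0$, $w_0=E_0w_0$, and $w_x=D_0w_x$ for $x>0$. Its translates decompose the space of forms orthogonally. For $a\in\mathcal K$, the components of $\nabla a$ with $x\ge0$ form an element of $\mathcal K'$. A component with $-R\le x<0$ lies in $\tau^x\mathcal K'$, and all others vanish. Therefore

$$\nabla(k)=\nabla^{(0)}+\sum_{m=1}^Re^{ikm}\nabla^{(m)},$$

where $\nabla^{(m)}$ is bounded for $m\ge1$. Lemma 2 applies on $\mathcal K\oplus\mathcal K'$ to

$$H(k)=\begin{pmatrix}0&\nabla(k)^\dagger\\ \nabla(k)&0\end{pmatrix}.$$

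Let $\iota$ be the form that counts the particles carried across the bond $(0,1)$. Equation (2) gives $H(k)n=(e^{ik}-1)\hat\iota(k)$, so $H(0)n=0$.

Put $\phi_s=\langle J_p(s)\mid\eta(0)\rangle$ and $w_s=\iota+\nabla\phi_s$. The Markov property gives $J_p(t)=\phi_t+\mathcal M$. Here $\mathcal M$ is the compensated sum of jumps, with a move at time $t-s$ weighted by $w_s$. Its variance is $2\int_0^t\|w_s\|^2ds$. By Eq. (2),

$$\hat\phi_s=\frac{(e^{-sH(k)^2}-1)\,n}{e^{ik}-1},\qquad\hat w_s=\frac{H(k)e^{-sH(k)^2}n}{e^{ik}-1}.$$

At $k=\kappa/\ell$, the spectral theorem gives

$$\|\hat\phi_t\|/\ell\le C\min(1,|\kappa|^{-1}),\qquad\|\hat w_s\|\le C,\qquad\int_0^1\|\hat w_{ut}\|^2du\le C/\kappa^2.$$

By Lemma 2 and dominated convergence, $\phi_t$ has the profile $(e^{-\kappa^2A^2}-1)n/i\kappa$, and is therefore asymptotically Gaussian. Likewise $\hat w_{ut}\to-iAe^{-u\kappa^2A^2}n$ in $L^2(du\,d\kappa)$.

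As in Lemma 1, replace $w_{ut}$ by a finite real sum of terms $\ell^{-1}\sum_xf(u,x/\ell)\tau^xb$, with $b$ a local form. The error in $\mathcal M$ has variance at most $\varepsilon\ell$. The new martingale has jumps $O(1/\ell)$. Its predictable quadratic variation is the time integral of a sum of $O(\ell)$ local functions, each of size $O(\ell^{-2})$. It is thus at most $C\ell$ and, by stationarity, has standard deviation $O(\sqrt\ell)$.

The martingale central limit theorem, applied conditionally on $\eta(0)$, shows that $\mathcal M/\sqrt\ell$ is asymptotically Gaussian and independent of $\phi_t/\sqrt\ell$. Adding the two variances gives

$$\sigma_p^2=\int\frac{d\kappa}{\pi\kappa^2}\big\langle n,(1-e^{-\kappa^2A^2})n\big\rangle=\frac2{\sqrt\pi}\langle n,|A|\,n\rangle.$$

## Appendix B: Exponential bounds

Here $n_0$ is bounded, and so is $j$ in (D). We first show that

$$\langle e^{\vartheta J_p}\rangle\le e^{C\vartheta^2\ell}\qquad(|\vartheta|\le1,\ t\ge1).\tag{B1}$$

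Let $\bar J$ be the average of $J_p(x,t)$ over $0\le x<\bar\ell:=\lceil\ell\rceil$. By Eq. (2),

$$J_p-\bar J=\sum_{0<x<\bar\ell}(1-x/\bar\ell)\,[n_x(t)-n_x(0)].$$

By the Hölder and Hoeffding inequalities, it suffices to prove Eq. (B1) for $\bar J$ and $|\vartheta|\le3$. Hoeffding's inequality extends to sums of local terms by splitting them into families with disjoint supports. In (Q) this uses convexity of $X\mapsto\omega(e^X)$.

In (D), $\bar J$ is a time average of $\sum_{0\le x<t}\tau^xj$. Jensen's inequality and stationarity give the bound. If $\langle j\rangle\neq0$, the same proof applies to $J_p-\langle J_p\rangle$.

In (S), $\langle e^{\vartheta\bar J}\rangle=\langle1,e^{t\mathcal L_\vartheta}1\rangle$. The tilted generator $\mathcal L_\vartheta$ has off-diagonal entries $re^{\vartheta\delta}$, where $\delta$ is the change of $\bar J$. This change is $O(1/\ell)$ and vanishes outside $O(\ell)$ windows. Detailed balance gives

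$$\langle a,\mathcal L_\vartheta a\rangle\le\sum_{x,\zeta}\big\langle r_x(\cosh\vartheta\delta-1)\,a^2\big\rangle\le C\vartheta^2\ell^{-1}\langle a^2\rangle,$$

and the bound follows from $t=\ell^2$.

In (Q), $\bar J$ is the change of $\bar N=\sum_{x>0}\min(1,x/\bar\ell)\,n_x$. Write the evolution as a product of $p\le Ct$ factors $e^{-i\mathsf H_i}$, each of duration at most one. Put $\Gamma_i=-ie^{\vartheta\bar N/2}\mathsf H_ie^{-\vartheta\bar N/2}$. We use Hölder's inequality for traces and the Schatten-norm bound $\|e^\Gamma\|_{2p}\le\|e^{(\Gamma+\Gamma^\dagger)/2}\|_{2p}$ [25]. They give

$$\langle e^{\vartheta\bar J}\rangle=\Big\|\prod_ie^{\Gamma_i}\Big\|^2\le\prod_i\omega\big(e^{p(\Gamma_i+\Gamma_i^\dagger)}\big)^{1/p}.$$

Each exponent is a sum of $O(t)$ centred local terms of norm $O(\vartheta)$. Hoeffding's inequality completes the proof of Eq. (B1).

Next put $S^*(m)=\max_{|m'|\le m}|S_0(m')|$. The charges of successive occupied sites are independent, bounded and centred. The Doob and Hoeffding inequalities give

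$$\langle e^{\lambda S^*(m)}\rangle\le Ce^{C\lambda^2m}\qquad(0\le\lambda\le1).\tag{B2}$$

Splitting according to $k\le\lambda^2|J_p|<k+1$ and using the Cauchy–Schwarz inequality, we find

$$G(\lambda,0|t)\le C\sum_{k\ge0}e^{Ck}\,\mathbb P\big(|J_p|\ge k/\lambda^2\big)^{1/2}.$$

Apply Eq. (B1) with $\vartheta=\pm C'\lambda^2$ and $C'$ large. For small $\lambda$ the series converges, and

$$G(\lambda,0|t)\le Ce^{C\ell\lambda^4}.\tag{B3}$$

## Appendix C: Lower bound on large fluctuations

Let $\mathbb P$ be the law of the history and let $\operatorname{Ent}$ denote relative entropy. For any law $\mathbb Q$ and observable $X$,

$$\log\langle e^X\rangle_{\mathbb P}\ge\langle X\rangle_{\mathbb Q}-\operatorname{Ent}(\mathbb Q|\mathbb P).\tag{C1}$$

We choose $\mathbb Q$ so that a weak particle flow carries a biased piece of the charge pattern through the origin.

*Trial law.* We fix constants $K\gg1$, $M\gg K$ and $\alpha\ll1/(KM)$, in this order, and then take $\theta\ne0$ small. First define $\mathbb P_\theta$.

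- In (D), choose the sign of $q$ so that $d>0$. Tilt by $e^{\theta q_x}$ each of the $O(t)$ initial sites in the light cone of $J_p(t)$.
- In a hopping gas, put $d=2\rho(1-\rho)$. Add $(\theta/\ell)\,g_x(n_x-n_{x+1})$ to the exchange rate on the bond $(x,x+1)$. Here $g_x=1$ for $|x|\le K\ell$, and $g_x$ decreases linearly to zero at $|x|=2K\ell$.

To obtain $\mathbb Q$, further tilt the initial sites $|x|\le2M|\theta|\ell/\rho$ by $e^{\beta c_x}$, where $\beta^2=\alpha|\theta|$. For large $t$,

$$h_0:=\operatorname{Ent}(\mathbb Q|\mathbb P_\theta)\le\theta^2\ell/K,\qquad\operatorname{Ent}(\mathbb Q|\mathbb P)\le CK\theta^2\ell.\tag{C2}$$

*Particle transfer.* We claim that, with constants independent of $K$,

$$\langle J_p\rangle_{\mathbb Q}=d\,\theta\ell+O\big(\theta^2\ell+|\theta|\ell/\sqrt K\big).\tag{C3}$$

In (D), $J_p$ has the same law under $\mathbb P_\theta$ as in the homogeneous tilted state. That state is a product state, is stationary because $q$ is conserved, and carries the mean current $d\theta+O(\theta^2)$. Equation (B1) holds there for the centred transfer. By Eq. (C1), passing to $\mathbb Q$ shifts the mean by at most $C\sqrt{h_0\ell}$.

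For a hopping gas we work in a large box, with bounds uniform in its size. Let $f_s$ be the density at time $s$ with respect to $\mu$. Put $h_s=\langle f_s\log f_s\rangle$ and $\mathcal E_s=\|\nabla\sqrt{f_s}\|^2$. The modified rates are at least half the original ones. The inequality $f\log(f'/f)\le f'-f-(\sqrt{f'}-\sqrt f)^2$ gives

$$\dot h_s+\mathcal E_s\le-\frac{2\theta}\ell\Big\langle f_s\sum_x(g_x-g_{x-1})(n_x-\rho)\Big\rangle\le C|\theta|\sqrt{\frac{h_s}{K\ell^3}},$$

where the last step uses Eq. (C1) and Hoeffding's inequality. Integration yields

$$\sup_{s\le t}h_s+\int_0^t\mathcal E_s\,ds\le C\theta^2\ell/K.$$

By detailed balance and the Cauchy–Schwarz inequality, the original rates contribute at most $C\sqrt{\mathcal E_s/\ell}$ to the mean growth rate of $\bar J$. The added rates contribute

$$\frac\theta{\ell\bar\ell}\sum_{0\le x<\bar\ell}\big\langle f_s(n_x-n_{x+1})^2\big\rangle=\frac\theta\ell\Big[d+O\big(\sqrt{h_s/\ell}\big)\Big].$$

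Finally, $|\langle J_p-\bar J\rangle_{\mathbb Q}|\le C\sqrt{\ell(h_0+h_t)}$. Together these estimates prove Eq. (C3).

*Charge transfer.* Inside the biased window, the mean charge per particle is $b=\gamma^2\beta+O(\theta)$. Outside it is $O(\theta)$. With probability tending to one, the window holds more than $m_0=M|\theta|\ell$ particles on each side of the origin. Hoeffding's inequality, applied to successive occupied sites, gives for all $m$ simultaneously

$$|S_0(m)-bm|\le C|\beta|\,(|m|-m_0)_++\mathcal R,\qquad\langle\mathcal R\rangle_{\mathbb Q}=o(\ell).$$

For $\vartheta=M|\theta|/C$, Eq. (B1) gives $\langle e^{\vartheta(|J_p|-m_0)_+}\rangle_{\mathbb P}\le3$. Equations (C1) and (C2) then give $\langle(|J_p|-m_0)_+\rangle_{\mathbb Q}\le CK|\theta|\ell/M+O(1)$. By Eq. (1),

$$\langle J_c\rangle_{\mathbb Q}=b\,\langle J_p\rangle_{\mathbb Q}+O\big(|\beta\theta|\ell K/M\big)+o(\ell).$$

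*Optimization.* Choose the signs so that $\lambda_p\theta\ge0$ and $\lambda_c\beta\theta\ge0$. Equation (C1) now gives

$$\liminf_{t\to\infty}\ell^{-1}\log G\ge C^{-1}\big(|\lambda_c||\theta|^{3/2}+|\lambda_p||\theta|\big)-C\theta^2.$$

For $|\theta|=\varepsilon\Delta$, the bracket is at least $\theta^2/\sqrt\varepsilon$. A small fixed $\varepsilon$ proves the lower bound in Eq. (8).

For $\lambda_c=0$ we may take $\beta=0$, and then no $o(\ell)$ error occurs. Hence $\log G(0,\lambda_p|t)\ge\lambda_p^2\ell/C$ for all small $\lambda_p$ at each large $t$. Letting $\lambda_p\to0$ proves $\sigma_p>0$ for hopping gases.
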